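\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bfseries An Elementary Proof of the Sampling Rates\\ for $\ell^1$-Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

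\begin{document}
\maketitle

\begin{abstract}
M\"arz, Boyer, Kahn and Weiss showed that the number of sub-Gaussian measurements needed for robust coefficient and signal recovery by $\ell^1$-synthesis is controlled by the conic mean width of a transformed descent cone. They also bounded this width in terms of a circumangle. We give short, self-contained proofs of these results at full strength. The difficult part of the recovery theorems is an escape-through-a-mesh inequality, which is usually derived from Talagrand's majorizing measure theorem. We obtain it directly, by following the worst direction through a sequence of noisy observations and changing measure. No nets, chaining functionals or Bernstein inequalities are used. The circumangle bound follows, in a slightly sharper form, from a midpoint argument and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

\emph{Compressive sensing} reconstructs structured vectors from few linear observations. Its usual starting point is the following model.

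\begin{model}[Noisy Observations]\label{mod:meas}
A signal $x_0\in\R^n$ is observed through $y=Ax_0+e$, where $A\in\R^{m\times n}$ and $\|e\|\le\eta$.
\end{model}

In the \emph{synthesis} approach, structure means that $x_0=Dz_0$ for a dictionary $D=[d_1,\dots,d_d]\in\R^{n\times d}$ and a coefficient vector $z_0$ of low complexity. One computes a solution $\hat z$ of
\begin{equation}\label{eq:bp}\tag{$\mathrm{BP}_\eta$}
 \min_{z\in\R^d}\|z\|_1\quad\text{s.t.}\quad\|y-ADz\|\le\eta .
\end{equation}
\emph{Coefficient recovery} asks that $\hat z$ be close to $z_0$, and \emph{signal recovery} asks only that $\hat x=D\hat z$ be close to $x_0$. The matrix $A$ is random.

\begin{model}[Sub-Gaussian Rows]\label{mod:sub}
The rows of $A$ are independent copies of a centered random vector $a\in\R^n$ with $\E[aa^T]=\mathrm{Id}$ and
\begin{equation}\label{eq:psi}
 \big(\E|\ip av|^p\big)^{1/p}\le\gamma\sqrt p\,\|v\|\qquad(p\ge1,\ v\in\R^n).
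\end{equation}
Taking $p=2$ shows that $\gamma^2\ge1/2$.
\end{model}

\subsection{What This Note Is About}

The main theorem of M\"arz, Boyer, Kahn and Weiss \cite{MBKW20} gives a sampling rate for \eqref{eq:bp}. It has one version for coefficients and one for signals (Theorems~3.6 and~3.8 of the April 2020 preprint). Their other central result is a geometric bound on this rate (Theorem~4.17). We reprove all three statements.

\begin{enumerate}[(C1)]
\item The recovery theorems are short consequences of a lower bound for $\|Ax\|$ on subsets of the sphere. This bound contains all of their difficulty, and \cite{MBKW20} quotes it. We prove it from scratch (Theorem~\ref{thm:escape}), using an exponential moment of a single row, a telescoping sum, and relative entropy.
\item Both recovery theorems then follow at once (Theorem~\ref{thm:rec}). We keep the dependence on $\gamma$, the full range $u>0$ of the probability parameter, and the constant $1$ for Gaussian rows.
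\item The geometric bound is proved directly (Theorem~\ref{thm:geo}). We do not need the description of the $\ell^1$-descent cone and its lineality space, the sign-pattern lemma, the formula for the lineality space of the transformed cone, or the calculus of statistical dimensions.
\end{enumerate}

\subsection{Related Literature}

\subsubsection{Escape Through a Mesh}

For Gaussian matrices, the lower bound is due to Gordon \cite{Gor88}. Its use in convex recovery is developed in \cite{CRPW12,ALMT14}. Sub-Gaussian versions were obtained by generic chaining, for instance in \cite{MPT07}. The version used in \cite{MBKW20} comes from Liaw, Mehrabian, Plan and Vershynin \cite{LMPV17}, whose argument has three layers. Bernstein's inequality shows that $\|Ax\|-\sqrt m\|x\|$ has sub-Gaussian increments. Generic chaining then bounds the supremum by the functional $\gamma_2$. Finally, the majorizing measure theorem \cite{Tal87} bounds $\gamma_2$ by the mean width.

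\subsubsection{Recent Work on Majorizing Measures}

The last layer has become much shorter. Liu \cite{Liu25} reduces it by tensorization to the Dudley--Fernique theorem for stationary processes; see also van Handel \cite{vH25}. Zadik \cite{Zad26} combines an area identity for the mean width with the I--MMSE formula, a rate--distortion integral and Liu's minimax argument. Pathak and Zhivotovskiy found a closely related identity independently \cite{PZ26a} and extended the approach beyond Gaussian noise \cite{PZ26b}. The short comparison proof of Song and Talagrand \cite{ST26} takes \cite{Tal87} as an input. Inserting one of these arguments into \cite{LMPV17} gives the simplest complete proof of the recovery theorems that we know of.

\subsubsection{What Is Borrowed and What Is Added}

Lemma~\ref{lem:area} is a dyadic form of the area identity of \cite{Zad26,PZ26a}, and it is the only part of the majorizing measure theory that we keep. Bounding the information in a Gaussian observation by the error of a coarser estimate is also done in \cite{PZ26b}. Chaining with relative entropy appears in \cite{AB07,AAV18}, and with randomized approximations in \cite{ZTL22,CR23}. Conditioning on the bad event is Marton's device \cite{Mar86}.

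To our knowledge, two steps are new. First, we chain along the very estimators that occur in the area identity. A single sum then pays for both the increments and the entropy, so no intermediate functional is needed. Second, we damp the increments of $\|Ax\|^2$ so that one exponential estimate holds at all scales (Lemma~\ref{lem:damp}).

For Gaussian rows we include the classical interpolation proof of Gordon's bound \cite{Gor88,Kah86}. The deterministic step in Theorem~\ref{thm:rec} is standard \cite{CRPW12}. In Theorem~\ref{thm:geo}, the idea of removing the lineality space and slicing the remaining cone is from \cite{MBKW20}, and our estimate is an instance of the polarity method \cite{CRPW12,ALMT14}.

\subsection{Notation and Standard Facts}

We write $\|\cdot\|$ for the Euclidean norm, $S^{n-1}$ for the unit sphere, $B_1^d$ for the $\ell^1$-ball, $P_U$ for the orthogonal projection onto $U$, and $t_+=\max\{t,0\}$. The letter $g$ denotes a standard Gaussian vector. We use the following textbook facts \cite{BLM13,Ver18}.

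\begin{enumerate}[(F1)]
\item Relative entropy satisfies the chain rule, and $\KL(N(v,\mathrm{Id})\,\|\,N(v',\mathrm{Id}))=\|v-v'\|^2/2$. For $P$-integrable $f$, Jensen's inequality gives $\E_Pf\le\KL(P\|Q)+\log\E_Qe^f$.
\item If $f$ is $1$-Lipschitz, then $\operatorname{Var}f(g)\le1$ and $\Prob[f(g)<\E f(g)-u]\le e^{-u^2/2}$ for $u>0$.
\item Let $V,V'$ be independent centered Gaussian vectors with covariances $\Sigma,\Sigma'$, and let $V_t=\sqrt t\,V+\sqrt{1-t}\,V'$. If $F\in C^2$ has bounded first and second derivatives, then
$\frac{d}{dt}\E F(V_t)=\frac12\sum_{i,j}(\Sigma-\Sigma')_{ij}\,\E\,\partial_i\partial_jF(V_t)$ for $0<t<1$.
\end{enumerate}
Facts (F2) and (F3) serve only to obtain the constant $1$ for Gaussian rows.

\section{A Direct Route Through the Mesh}\label{sec:escape}

\subsection{Mean Width and the Escape Theorem}

The \emph{mean width} of a nonempty bounded set $T\subset\R^n$ is $w(T)=\E\sup_{x\in T}\ip gx$. Since $\E\max\{\ip gx,\ip g{x'}\}=\|x-x'\|/\sqrt{2\pi}$, we have
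\begin{equation}\label{eq:diam}
 \diam T\le\sqrt{2\pi}\,w(T).
\end{equation}
Throughout, $c=2\cdot10^4$. We make no attempt to optimize this value.

\begin{theorem}[Escape through a mesh]\label{thm:escape}
Let $A$ follow Model~\ref{mod:sub}, let $T\subseteq S^{n-1}$ be nonempty, and let $u>0$.
\begin{enumerate}[(a)]
\item With probability at least $1-e^{-u^2}$, we have $\inf_{x\in T}\|Ax\|\ge\sqrt m-c\gamma^2(w(T)+u)$.
\item If $a\sim N(0,\mathrm{Id})$, then with probability at least $1-e^{-u^2/2}$, we have $\inf_{x\in T}\|Ax\|\ge\sqrt{m-1}-(w(T)+u)$.
\end{enumerate}
\end{theorem}

\subsection{The Two Ingredients}

The first lemma explains how the mean width enters. It bounds the total error made when a point of $T$ is estimated from increasingly accurate observations.

\begin{lemma}[Nearest points]\label{lem:area}
Let $T\subset\R^n$ be finite, and let $\Pi$ map each point of $\R^n$ to a nearest point of $T$, with ties broken by a fixed order. Let $\sigma_0>0$ and $\sigma_k=2^k\sigma_0$. Then every $x\in T$ satisfies
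\[
 \sum_{k\ge1}\sigma_k\,\E\|\Pi(x+g/\sigma_k)-x\|^2\le4w(T).
\]
\end{lemma}

The second lemma concerns two fixed directions. The exponential moments of $\|Ax\|^2-\|Ax'\|^2$ may be infinite for large parameters. A factor $1-\varepsilon$ removes this obstruction.

\begin{lemma}[Damped increments]\label{lem:damp}
Let $A$ follow Model~\ref{mod:sub}, let $x,x'\in S^{n-1}$, and let $\lambda>0$. Put $\delta=\|x-x'\|$ and $\varepsilon=24\lambda\gamma^2\delta^2$. Then
\[
 \E\exp\Big(\lambda\big[(1-\varepsilon)\|Ax\|^2-\|Ax'\|^2\big]\Big)\le\exp\big(200\,m\lambda^2\gamma^4\delta^2\big).
\]
\end{lemma}

Both lemmas and the theorem are proved in Appendix~\ref{app:escape}. The idea of part (a) is as follows.

\begin{quote}\itshape
Observe the minimizer of $\|Ax\|$ in Gaussian noise, and halve the noise level at each step. If the successive estimates were independent of $A$, Lemma~\ref{lem:damp} would control each step. The price of assuming independence is a relative entropy. This price and the step lengths are both bounded by the sum in Lemma~\ref{lem:area}.
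\end{quote}

\section{Recovery of Coefficients and Signals}\label{sec:rec}

For $z_0\in\R^d$, let $\mathcal D(z_0)=\{h:\|z_0+h\|_1\le\|z_0\|_1\}$ be the \emph{descent set} of the $\ell^1$-norm. The \emph{conic mean width} of a set $K$ is $w_\wedge(K)=w(\cone(K)\cap S^{n-1})$, with $w_\wedge(\{0\})=0$. We also put
\[
 \lambda_{\min}(D;z_0)=\inf\{\|Dh\|:h\in\cone\mathcal D(z_0),\ \|h\|=1\}.
\]

\begin{theorem}[Coefficient and signal recovery]\label{thm:rec}
Assume Models~\ref{mod:meas} and~\ref{mod:sub}, let $x_0=Dz_0$, and let $u>0$. Suppose that
\[
 m>m_0:=c^2\gamma^4\big(w_\wedge(D\,\mathcal D(z_0))+u\big)^2+1 .
\]
Then, with probability at least $1-e^{-u^2/2}$, every solution $\hat z$ of \eqref{eq:bp} satisfies
\begin{equation}\label{eq:sig}
 \|x_0-D\hat z\|\le\frac{2\eta}{\sqrt{m-1}-\sqrt{m_0-1}},
\end{equation}
and, provided that $\lambda_{\min}(D;z_0)>0$,
\begin{equation}\label{eq:coef}
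 \|z_0-\hat z\|\le\frac{2\eta}{\lambda_{\min}(D;z_0)\,\big(\sqrt{m-1}-\sqrt{m_0-1}\big)} .
\end{equation}
If $a\sim N(0,\mathrm{Id})$, the same holds with $c$ and $\gamma$ replaced by $1$.
\end{theorem}

The proof is in Appendix~\ref{app:rec}.

\begin{remark}
\begin{enumerate}[(a)]
\item Estimate \eqref{eq:coef} is Theorem~3.6 of \cite{MBKW20}. Estimate \eqref{eq:sig}, with $z_0$ a representer of $x_0$ of minimal $\ell^1$-norm, is their Theorem~3.8.
\item Failure of recovery below the threshold for Gaussian rows is a separate result \cite{ALMT14}, which is not part of these theorems and is not reproved here. The same applies to the two-sided estimate of \cite{LMPV17} and to the better dependence on $\gamma$ in \cite{JLPY20}.
\end{enumerate}
\end{remark}

\section{A Geometric Bound on the Conic Mean Width}\label{sec:geo}

Let $x_0\ne0$ lie in the range of $D$. Let $Z$ be the set of representers of $x_0$ of minimal $\ell^1$-norm, and call this norm $\tau$. The \emph{maximal support} $\bar S$ is the union of the supports of the elements of $Z$, and $\bar s=\#\bar S$. For every $z_0\in Z$ we have $D\,\mathcal D(z_0)=\tau DB_1^d-x_0$. This is also the descent set at $x_0$ of the gauge of $DB_1^d$. Hence the cone that determines $m_0$ is
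\[
 C=\cone(\tau DB_1^d-x_0).
\]

\begin{definition}[Lineality space, range, circumangle]
The \emph{lineality space} of $C$ is $L=C\cap(-C)$. The \emph{range} of $C$ is $C_R=P_{L^\perp}C=C\cap L^\perp$, so that $C=L\oplus C_R$. The \emph{circumangle} $\alpha$ of $C_R$ is the least angle for which some unit vector $\theta$ satisfies $\ip x\theta\ge\|x\|\cos\alpha$ for all $x\in C_R$.
\end{definition}

The least angle exists by compactness of the sphere. Since $C_R$ is finitely generated and contains no line, $\alpha<\pi/2$.

\begin{theorem}[Circumangle bound]\label{thm:geo}
If $\bar s<d$, then
\begin{equation}\label{eq:geo}
 w_\wedge^2(C)\le\bar s+2\tan^2\alpha\cdot\big(1+\log(d-\bar s)\big).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:geo}.

\begin{remark}
Theorem~4.17 of \cite{MBKW20} assumes $\bar s\le d-3$ and states that
\[
 w_\wedge^2(C)\le\bar s+\Big(\tan\alpha\cdot(\sqrt b+1)+\tfrac1{\sqrt{2\pi}}\Big)^2,
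 \qquad b=2\log\frac{2(d-\bar s)}{\sqrt{2\pi}} .
\]
This follows from \eqref{eq:geo}. Indeed, $b=2\log(d-\bar s)-\log(\pi/2)\ge1$, and therefore $(\sqrt b+1)^2\ge b+3\ge2+2\log(d-\bar s)$.
\end{remark}

\begin{thebibliography}{MBKW20}\small
\bibitem[AAV18]{AAV18} A.~R. Asadi, E.~Abbe, S.~Verd\'u. Chaining mutual information and tightening generalization bounds. arXiv:1806.03803.
\bibitem[AB07]{AB07} J.-Y. Audibert, O.~Bousquet. Combining PAC-Bayesian and generic chaining bounds. \emph{J. Mach. Learn. Res.} 8 (2007).
\bibitem[ALMT14]{ALMT14} D.~Amelunxen, M.~Lotz, M.~B. McCoy, J.~A. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference} 3 (2014).
\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi, P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[CR23]{CR23} Y.~Chu, M.~Raginsky. A unified framework for information-theoretic generalization bounds. arXiv:2305.11042.
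\bibitem[CRPW12]{CRPW12} V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, A.~S. Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.} 12 (2012).
\bibitem[Gor88]{Gor88} Y.~Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. \emph{Lecture Notes in Math.} 1317, Springer, 1988.
\bibitem[JLPY20]{JLPY20} H.~Jeong, X.~Li, Y.~Plan, \"O.~Y{\i}lmaz. Sub-Gaussian matrices on sets: optimal tail dependence and applications. arXiv:2001.10631.
\bibitem[Kah86]{Kah86} J.-P. Kahane. Une in\'egalit\'e du type de Slepian et Gordon sur les processus gaussiens. \emph{Israel J. Math.} 55 (1986).
\bibitem[Liu25]{Liu25} J.~Liu. Simple and sharp generalization bounds via lifting. arXiv:2508.18682.
\bibitem[LMPV17]{LMPV17} C.~Liaw, A.~Mehrabian, Y.~Plan, R.~Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. arXiv:1603.00897.
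\bibitem[Mar86]{Mar86} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32 (1986).
\bibitem[MBKW20]{MBKW20} M.~M\"arz, C.~Boyer, J.~Kahn, P.~Weiss. Sampling rates for $\ell^1$-synthesis. arXiv:2004.07175.
\bibitem[MPT07]{MPT07} S.~Mendelson, A.~Pajor, N.~Tomczak-Jaegermann. Reconstruction and subgaussian operators in asymptotic geometric analysis. \emph{Geom. Funct. Anal.} 17 (2007).
\bibitem[PZ26a]{PZ26a} R.~Pathak, N.~Zhivotovskiy. Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes. arXiv:2603.02714.
\bibitem[PZ26b]{PZ26b} R.~Pathak, N.~Zhivotovskiy. A remark on the majorizing measures theorem for general processes. arXiv:2606.03973.
\bibitem[ST26]{ST26} A.~Song, M.~Talagrand. A very short proof of the subgaussian convex-order comparison theorem. arXiv:2610.07876.
\bibitem[Tal87]{Tal87} M.~Talagrand. Regularity of Gaussian processes. \emph{Acta Math.} 159 (1987).
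\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[vH25]{vH25} R.~van Handel. On the subgaussian comparison theorem. arXiv:2512.18588.
\bibitem[Zad26]{Zad26} I.~Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321.
\bibitem[ZTL22]{ZTL22} R.~Zhou, C.~Tian, T.~Liu. Stochastic chaining and strengthened information-theoretic generalization bounds. arXiv:2201.12192.
\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:escape}}\label{app:escape}

\subsection{Proof of Lemma~\ref{lem:area} (Nearest Points)}

Fix $g$ and let $\varphi(\sigma)=\max_{v\in T-x}\big(\ip gv-\frac\sigma2\|v\|^2\big)$. Then $\varphi\ge0$, because $0\in T-x$. Completing the square shows that $\varphi(\sigma_k)$ is attained at $v_k=\Pi(x+g/\sigma_k)-x$. Using $v_k$ as a competitor at $\sigma_{k-1}=\sigma_k/2$ gives
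\[
 \tfrac14\sigma_k\|v_k\|^2\le\varphi(\sigma_{k-1})-\varphi(\sigma_k).
\]
The sum over $k\ge1$ is at most $\varphi(\sigma_0)\le\max_{v\in T-x}\ip gv$, which has expectation $w(T)$. \qed

\subsection{Proof of Lemma~\ref{lem:damp} (Damped Increments)}

By independence of the rows we may take $m=1$, and we may assume $\delta>0$. Put
\[
 \xi=\ip ax,\qquad\zeta=\ip a{x-x'},\qquad
 U=\lambda\big(\ip ax^2-\ip a{x'}^2\big),\qquad
 W=\frac{\lambda\zeta^2}{\varepsilon}=\frac{\zeta^2}{24\gamma^2\delta^2}.
\]
Isotropy gives $\E U=0$. Since $U=\lambda\zeta\ip a{x+x'}$, H\"older's inequality and \eqref{eq:psi} with $p=8$ give $(\E U^4)^{1/4}\le16\lambda\gamma^2\delta$. By \eqref{eq:psi} and $k!\ge(k/e)^k$, we also have $\E e^{2W}\le\sum_{k\ge0}(e/6)^k\le2$.

The exponent in the lemma is $U-\lambda\varepsilon\xi^2=\lambda(2\xi\zeta-\varepsilon\xi^2-\zeta^2)$. As $2\xi\zeta-\varepsilon\xi^2\le\zeta^2/\varepsilon$, it is at most $V=\min\{U,W\}$. Now $\E V\le0$, $|V|\le|U|$ and $V_+\le W$. The inequality $e^t\le1+t+\frac12t^2e^{t_+}$ and Cauchy--Schwarz therefore yield
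\[
 \E e^V\le1+\tfrac12(\E U^4)^{1/2}(\E e^{2W})^{1/2}\le1+128\sqrt2\,\lambda^2\gamma^4\delta^2\le e^{200\lambda^2\gamma^4\delta^2}.
\]
\qed

\subsection{Proof of Theorem~\ref{thm:escape}(a) (Sub-Gaussian Rows)}

In both parts of the theorem we may assume that $T$ is finite. Indeed, take an increasing sequence of finite subsets with dense union. Their widths are at most $w(T)$, and the failure event for $T$ is contained in the increasing union of the corresponding events for these subsets, taken at the same threshold.

Write $q(x)=\|Ax\|^2$ and $\omega=w(T)+u$, and let $X=X(A)$ be the first minimizer of $q$ in a fixed order of $T$. Suppose, for a contradiction, that the event $\Omega=\{\|AX\|<\sqrt m-c\gamma^2\omega\}$ has probability greater than $e^{-u^2}$. Then $c\gamma^2\omega<\sqrt m$, and so
\begin{equation}\label{eq:bad}
 m-q(X)\ge c\gamma^2\omega\sqrt m\qquad\text{on }\Omega .
\end{equation}

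\paragraph{Step 1: Two laws for one chain.}
Set $\sigma_0=(1+u^2)/\omega$ and $\sigma_k=2^k\sigma_0$. Fix $x_*\in T$. Given vectors $Y_1,Y_2,\ldots\in\R^n$, put $X_0=x_*$ and $X_k=\Pi(Y_k/\sigma_k)$. With standard Gaussian vectors $g_k$ that are independent of each other and of $A$, define two laws for $(A,Y_1,Y_2,\dots)$:
\begin{center}
\begin{tabular}{lll}
under $P$, & $A$ is conditioned on $\Omega$, & and $Y_k=\sigma_kX+g_k$;\\
under $Q$, & $A$ has its original law, & and $Y_k=\sigma_kX_{k-1}+g_k$.
\end{tabular}
\end{center}
Under $Q$, the sequence $(X_k)$ is independent of $A$. Put $\Delta_k=\|X_k-X\|$ and $\delta_k=\|X_k-X_{k-1}\|$. By the chain rule, the relative entropy $H_k$ of $P$ with respect to $Q$ on $(A,Y_1,\dots,Y_k)$ satisfies
\begin{equation}\label{eq:kl}
 H_k=\log\frac1{\Prob[\Omega]}+\sum_{j=1}^k\frac{\sigma_j^2}2\,\E_P\Delta_{j-1}^2
 \le u^2+2\sum_{j=0}^{k-1}\sigma_j^2\,\E_P\Delta_j^2\qquad(k\ge0).
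\end{equation}
From \eqref{eq:diam} and $\diam T\le2$ we get $\sigma_0\Delta_0^2\le(2\pi w(T)^2+4u^2)/\omega\le7\omega$. Lemma~\ref{lem:area}, applied conditionally on $A$, now gives
\begin{equation}\label{eq:sum}
 \sum_{k\ge0}\sigma_k\,\E_P[\Delta_k^2\mid A]\le11\omega,
 \qquad
 \sum_{k\ge1}\sigma_k\,\E_P[\delta_k^2\mid A]\le66\omega .
\end{equation}
The second bound follows from the first, since $\sigma_k\delta_k^2\le2\sigma_k\Delta_k^2+4\sigma_{k-1}\Delta_{k-1}^2$. The first bound also shows that $X_k\to X$ almost surely under $P$.

\paragraph{Step 2: Change of measure.}
For $k\ge1$ define
\[
 \lambda_k=\frac{\sigma_k}{\gamma^2\sqrt m},\qquad
 \varepsilon_k=\frac{24\sigma_k\delta_k^2}{\sqrt m},\qquad
 r_k=\big[(1-\varepsilon_k)q(X_{k-1})-q(X_k)\big]_+ .
\]
Under $Q$ we may condition on $(X_{k-1},X_k)$ and apply Lemma~\ref{lem:damp}. Since $e^{t_+}\le1+e^t$, this gives $\E_Q\exp(\lambda_kr_k-200\sigma_k^2\delta_k^2)\le2$. Hence, by (F1),
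\[
 \lambda_k\,\E_Pr_k\le\log2+H_k+200\,\sigma_k^2\,\E_P\delta_k^2 .
\]
Divide by $\sigma_k$ and sum over $k\ge1$. Using \eqref{eq:kl}, \eqref{eq:sum} and $\sum_{k>j}1/\sigma_k=1/\sigma_j$, we obtain
\begin{equation}\label{eq:r}
 \frac{1}{\gamma^2\sqrt m}\sum_{k\ge1}\E_Pr_k
 \le\frac{1+u^2}{\sigma_0}+2\sum_{j\ge0}\sigma_j\E_P\Delta_j^2+200\sum_{k\ge1}\sigma_k\E_P\delta_k^2
 \le13223\,\omega .
\end{equation}
The starting point is treated in the same way. The bounds $e^{-t}\le1-t+t^2/2$ for $t\ge0$ and $\E\ip a{x_*}^4\le16\gamma^4$ give $\E_Qe^{\lambda(m-q(x_*))}\le e^{8m\lambda^2\gamma^4}$ for $\lambda>0$. With $\lambda=u/(\gamma^2\sqrt m)$ and $H_0\le u^2$, fact (F1) yields
\begin{equation}\label{eq:start}
 \E_Pq(x_*)\ge m-9\gamma^2u\sqrt m .
\end{equation}

\paragraph{Step 3: Summing along the chain.}
For every $k\ge0$,
\begin{equation}\label{eq:path}
 q(X_k)\ge b_k:=q(x_*)\Big(1-\sum_{j=1}^k\varepsilon_j\Big)-\sum_{j=1}^kr_j .
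\end{equation}
This follows by induction. If $\varepsilon_k>1$, then $b_k\le0$. Otherwise $q(X_k)\ge(1-\varepsilon_k)b_{k-1}-r_k\ge b_k$, because $b_{k-1}\le q(x_*)$.

By \eqref{eq:sum}, $\E_P[\sum_j\varepsilon_j\mid A]\le\rho:=1584\,\omega/\sqrt m$. Moreover $\rho\le1$, since $\sqrt m>c\gamma^2\omega\ge c\omega/2$. Take expectations in \eqref{eq:path}, noting that $q(x_*)$ is a nonnegative function of $A$. Then let $k\to\infty$, using the integrable bound $q(X_k)\le\max_Tq$. This gives
\[
 \E_Pq(X)\ge(1-\rho)\,\E_Pq(x_*)-\sum_{k\ge1}\E_Pr_k .
\]
Inserting \eqref{eq:r}, \eqref{eq:start} and $\rho m\le3168\,\gamma^2\omega\sqrt m$, we conclude that
\[
 m-\E_Pq(X)\le(3168+9+13223)\,\gamma^2\omega\sqrt m<c\gamma^2\omega\sqrt m .
\]
This contradicts \eqref{eq:bad}. \qed

\subsection{Proof of Theorem~\ref{thm:escape}(b) (Gaussian Rows)}

Let $T=\{x_1,\dots,x_N\}$. Take standard Gaussian $g\in\R^m$, $h\in\R^n$ and $g_0\in\R$, independent of each other and of $A$. For $t\in[0,1]$ put
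\[
 v_i=\sqrt t\,Ax_i+\sqrt{1-t}\,g,\qquad b_i=\sqrt t\,g_0+\sqrt{1-t}\,\ip h{x_i}.
\]
For $\beta>0$, let $\psi(v)=(\beta^{-2}+\|v\|^2)^{1/2}$ and $F=-\beta^{-1}\log\sum_ie^{-\beta(\psi(v_i)+b_i)}$. Write $p_i=\partial F/\partial b_i\ge0$. For $i\ne j$,
\[
 \partial_{b_i}\partial_{b_j}F=\beta p_ip_j,\qquad
 \operatorname{tr}\big(\partial_{v_i}\partial_{v_j}F\big)=\beta p_ip_j\ip{\nabla\psi(v_i)}{\nabla\psi(v_j)} .
\]
The families $(v_i)$ and $(b_i)$ are independent. The covariances $\E b_ib_j$ and $\E v_iv_j^T$ have $t$-derivatives $1-\ip{x_i}{x_j}$ and $-(1-\ip{x_i}{x_j})\,\mathrm{Id}$, which vanish for $i=j$. Since $\|\nabla\psi\|\le1$, fact (F3) gives
\[
 \frac d{dt}\E F=\frac\beta2\sum_{i\ne j}\big(1-\ip{x_i}{x_j}\big)\,
 \E\Big[p_ip_j\big(1-\ip{\nabla\psi(v_i)}{\nabla\psi(v_j)}\big)\Big]\ge0 .
\]
Comparing $t=1$ with $t=0$ and letting $\beta\to\infty$ shows that $\E\min_T\|Ax\|\ge\E\|g\|-w(T)$. By (F2), $(\E\|g\|)^2\ge m-1$. The map $A\mapsto\min_T\|Ax\|$ is $1$-Lipschitz in the Frobenius norm, so the tail bound in (F2) completes the proof. \qed

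\section{Proof of Theorem~\ref{thm:rec} (Coefficient and Signal Recovery)}\label{app:rec}

Let $C=\cone(D\,\mathcal D(z_0))$. By Theorem~\ref{thm:escape} with $T=C\cap S^{n-1}$, with probability at least $1-e^{-u^2/2}$ we have
\[
 \|Ax\|\ge\big(\sqrt{m-1}-\sqrt{m_0-1}\big)\|x\|\qquad\text{for all }x\in C .
\]
(If $C=\{0\}$, this holds trivially.) The vector $z_0$ is feasible for \eqref{eq:bp}. Hence $h=\hat z-z_0$ lies in $\mathcal D(z_0)$ and satisfies $\|ADh\|\le2\eta$. Taking $x=Dh$ gives \eqref{eq:sig}. The inequality $\lambda_{\min}(D;z_0)\|h\|\le\|Dh\|$ then gives \eqref{eq:coef}. \qed

\section{Proof of Theorem~\ref{thm:geo} (Circumangle Bound)}\label{app:geo}

Rescale $x_0$ so that $\tau=1$. Then $C$ is generated by the vectors $\pm d_j-x_0$, and $h\in C$ if and only if $x_0+th\in DB_1^d$ for all small $t>0$. In particular, $-x_0\in C$ and $x_0\notin C$, so $C_R\ne\{0\}$.

\paragraph{Step 1: $\dim L\le\bar s-1$.}
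Let $h\in L$, and write $x_0\pm th=Dz^\pm$ with $t>0$ and $\|z^\pm\|_1\le1$. The midpoint of $z^+$ and $z^-$ represents $x_0$ and has norm at most $1$. It therefore belongs to $Z$, which means that $\sum_{i\in\bar S}|z_i^++z_i^-|=2$. This forces $z^+$ and $z^-$ to vanish outside $\bar S$. Thus $L\subseteq\operatorname{span}\{d_i:i\in\bar S\}$. The inclusion is strict, because the span contains $x_0$.

\paragraph{Step 2: $C_R$ has at most $2(d-\bar s)$ generators.}
For $i\in\bar S$, pick $z\in Z$ with $z_i\ne0$. The identity $\sum_j|z_j|\,(\sign(z_j)d_j-x_0)=0$ shows that the generator $\sign(z_i)d_i-x_0$ lies in $L$. Modulo $L$, the other generator $-\sign(z_i)d_i-x_0$ therefore equals $-2x_0$. This is $(d_j-x_0)+(-d_j-x_0)$ for any $j\notin\bar S$. Hence $C_R$ is generated by the vectors $P_{L^\perp}(\pm d_j-x_0)$ with $j\notin\bar S$.

\paragraph{Step 3: The width.}
Let $\theta$ be a unit vector that realizes the circumangle. We may assume $\theta\perp L$, since projecting $\theta$ onto $L^\perp$ and normalizing does not decrease $\ip x\theta$ for $x\in C_R$. Put $U=L\oplus\R\theta$. The nonzero generators from Step~2 can be rescaled to the form $\theta+v_j$, with $v_j\perp U$ and $\|v_j\|\le\tan\alpha$. Let $M=\max_j\ip g{v_j}_+$.

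Every unit vector $h\in C$ can be written as $h=\ell+t(\theta+v)$, with $\ell\in L$, $t\ge0$ and $v\in\operatorname{conv}\{v_j\}$. Since $\ell+t\theta=P_Uh$ has norm at most $1$,
\[
 \ip gh\le\ip g{\ell+t\theta}+tM=\ip{P_Ug+M\theta}{\ell+t\theta}\le\|P_Ug+M\theta\| .
\]
The variable $M$ is independent of the centered vector $P_Ug$. By Jensen's inequality and Step~1,
\[
 w_\wedge^2(C)\le\E\|P_Ug+M\theta\|^2=\dim U+\E M^2\le\bar s+\E M^2 .
\]
Finally, $\Prob[\ip g{v_j}>\sqrt r\,\tan\alpha]\le\frac12e^{-r/2}$ for each $j$ and $r>0$. A union bound over the at most $2(d-\bar s)$ generators gives
\[
 \E M^2\le\tan^2\alpha\int_0^\infty\min\big\{1,(d-\bar s)e^{-r/2}\big\}\,dr
 =2\tan^2\alpha\cdot\big(1+\log(d-\bar s)\big).
\]
\qed

\end{document}
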